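\documentclass[twocolumn,aps,pra]{revtex4-2}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\qedbox}{\hfill\vrule height6pt width6pt depth0pt}

\begin{document}

\title{Quantum nonlocality via local contextuality with arbitrary entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonlocality via local contextuality is the violation of a Bell inequality that combines correlations between distant parties, which by themselves have a local model, with correlations between compatible measurements in one laboratory. It is known to occur for sufficiently entangled two-qubit states, and it has been asked whether it extends to all pure entangled states. We show that it occurs for every entangled state, pure or mixed, of any number of finite-dimensional systems. The local hidden variables may be contextual, provided that they are nondisturbing. Each party measures three two-outcome observables on separate subsystems, so nondisturbance reduces to no-signaling. It follows that every entangled state is broadcast nonlocal, which was previously known only for devices assumed to obey quantum theory. For the noisy singlet, the critical visibility falls from $0.559$ to the optimal value $1/3$. If only one of two parties makes compatible measurements, exactly the steerable states are detected. If nondisturbance is dropped, the effect persists for all pure entangled states.
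\end{abstract}

\maketitle

\section{Introduction}

Quantum theory (QT) excludes two kinds of classical explanation. Local hidden variable theories (LHVTs) fail for distant systems \cite{Bell}, and noncontextual hidden variable theories (NCHVTs) fail for compatible measurements on one system \cite{KS}. The first failure requires entanglement, but entanglement does not guarantee it \cite{Werner}. The noisy singlet
\begin{equation}\label{werner}
\rho_v=v|\psi^-\rangle\langle\psi^-|+(1-v)\Id/4
\end{equation}
is entangled for $v>1/3$. Yet it has a local model for projective measurements up to $v=1/K_G(3)$ \cite{AGT}, where $K_G(3)$ is Grothendieck's constant of order three and $0.687<1/K_G(3)<0.697$ \cite{Designolle}. This model has recently been extended to general measurements \cite{Zhang26}.

Cabello showed that the two failures can be combined \cite{Cabello10}. Alice-Bob correlations that have a local model can become nonlocal once the contextual correlations between Alice's compatible measurements are included. Saha, Cabello, Choudhary, and Paw\l{}owski \cite{Saha} obtained this ``nonlocality via local contextuality'' from qubit-qubit entanglement. Their inequality is violated by $\rho_v$ for $v>0.8787$ and by $d_1|01\rangle-d_2|10\rangle$ for $|d_1d_2|>0.369$, and a variant is violated by the Greenberger-Horne-Zeilinger state. They asked whether the effect extends to all pure entangled states of two or more parties.

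Later work developed Bell scenarios with compatible measurements in which the local hidden variables are contextual but nondisturbing \cite{TRC,Mazzari}. The most demanding version is the broadcast scenario of Bowles, Hirsch, and Cavalcanti \cite{BHC}. There the compatible measurements are made by separate receivers, who may share any no-signaling resource. In that scenario $\rho_v$ is nonlocal for $v>0.559$, which is the lowest value known to us. If the devices are assumed to obey QT, the value drops to $0.338$ \cite{Boghiu}, and Sekatski and Pauwels proved by self-testing that every entangled state is then detected \cite{SP}. Many copies of any distillable state also violate a Bell inequality \cite{Barizien}. These results leave open whether one copy of every entangled state is nonlocal when no quantum description of the devices is assumed.

In this paper, we prove that it is. For each entangled state we give an explicit linear inequality that holds for all nondisturbing LHVTs and that the state violates. As in Ref.~\cite{Saha}, the inequality has a term that connects the parties and has a local model, and terms that test state-independent contextuality within each laboratory. The three observables of a context act on separate subsystems, so the result also holds in the broadcast scenario, with three receivers per party. We then treat white noise and the case in which only Alice measures contexts. Finally, since the inequality of Ref.~\cite{Saha} relies on time ordering and not on nondisturbance, we answer the question on pure states under that weaker assumption too.

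Our proof builds on known ideas. Gleason's theorem \cite{Gleason} implies that local response functions which depend only on the measured operator can reproduce only separable states (see, e.g., Ref.~\cite{Guerini}). Chained Bell inequalities \cite{Pearle,BC} force no-signaling hidden variables to give equal probabilities to outcomes with equal amplitudes \cite{BKP,CR}, in the spirit of Zurek's envariance argument \cite{Zurek}. The parallelogram law characterizes quadratic forms \cite{JvN}, and entanglement witnesses can be turned into correlation inequalities \cite{Branciard}. The new ingredient is an encoding of an \emph{unknown} state for which no-signaling and finitely many measurements yield an approximate form of Gleason's conclusion.

\section{Quantum nonlocality via local contextuality with arbitrary entanglement}

Consider $n\ge2$ distant parties, each of whom receives a system of dimension at most $d$. They all act alike, so we describe Alice. She encodes her system into three subsystems, called 0, 1, and 2, and measures one two-outcome observable on each. Such a triple of observables is a context $\mathbf{x}$, with results $\mathbf{a}$.

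A distribution $p(\mathbf{a}|\mathbf{x})$ is \emph{nondisturbing} if its marginal on any subset of the subsystems does not depend on what is measured on the others. A \emph{nondisturbing LHVT} is a model
\begin{equation}\label{model}
p(\mathbf{a}_1,\dots,\mathbf{a}_n|\mathbf{x}_1,\dots,\mathbf{x}_n)=\int d\mu(\lambda)\prod_{l=1}^n p_{l,\lambda}(\mathbf{a}_l|\mathbf{x}_l)
\end{equation}
in which every $p_{l,\lambda}$ is nondisturbing \cite{TRC,Mazzari}. The $p_{l,\lambda}$ may be contextual, and need not be realizable in QT. When the subsystems are measured at spacelike separation, nondisturbance is no-signaling, and Eq.~(\ref{model}) is the definition of broadcast locality \cite{BHC,Boghiu}.

Alice's observables depend on two integers, $m>2d$ and $N\ge2$. Identify $\mathbb{C}^d$ with $\mathbb{R}^{2d}$ by taking real and imaginary parts, let $e_1,\dots,e_{2d}$ be the standard basis of $\mathbb{R}^{2d}$, and put
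\begin{equation}
\Lambda=\{u\in\mathbb{Z}^{2d}:\|u\|_1\le m\}.
\end{equation}
Subsystems 1 and 2 each have an orthonormal basis $|s\rangle$ labeled by the pairs $s=(u,w)\in\Lambda^2$. Subsystem 0 is a qubit, on which Alice measures $\sigma_z$, with result $\tau\in\{0,1\}$, or $\sigma_x$, with result $\tau\in\{+,-\}$. The symbol $\tau$ thus specifies both the setting and the result. Define
\begin{equation}
\ell_0(s)=u,\quad \ell_1(s)=w,\quad \ell_\pm(s)=\frac{u\pm w}{\sqrt2}.
\end{equation}
For each $\tau$ and each unordered pair of distinct labels with $\ell_\tau(s)=\ell_\tau(s')$, fix an order and call $c=(\tau,s,s')$ a \emph{chain}. For $k=0,\dots,2N$, let $\Pi_{c,k}$ be the projector onto
\begin{equation}
\cos\theta_k|s\rangle+\sin\theta_k|s'\rangle,\qquad \theta_k=\frac{k\pi}{4N}.
\end{equation}
It has results 0 and 1, and it is measured on subsystem 1 for even $k$ and on subsystem 2 for odd $k$. The ends of the chain are the observables $\Pi_s=|s\rangle\langle s|$ and $\Pi_{s'}$ of subsystem 1, which are shared by all chains containing these labels.

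The local term of our inequality is
\begin{equation}\label{T}
\langle T\rangle=\sum_c T_c,\qquad T_c=\sum_{k=0}^{2N-1}p(\tau,\Pi_{c,k}\ne\Pi_{c,k+1}).
\end{equation}
Here $p(\tau,\Pi_{c,k}\ne\Pi_{c,k+1})$ is the probability that the qubit gives $\tau$ and the two projectors give different results. We write $\langle T_l\rangle$ for this term in the laboratory of party $l$.

To define the term that connects the parties, we build a matrix from the probabilities $F(s)=p(\Pi_s=1)$. Put $F_0=F(0,0)$ and
\begin{equation}\label{g}
g(u)=\tfrac12[F(u,0)+F(-u,0)]-F_0.
\end{equation}
Let $G(\xi)=\sum_{j,k}G_{jk}\xi_j\xi_k$ be the real quadratic form on $\mathbb{R}^{2d}$ with $G_{jj}=g(e_j)$ and, for $j\neq k$,
\begin{equation}\label{G}
G_{jk}=\tfrac12[g(e_j+e_k)-g(e_j)-g(e_k)].
\end{equation}
The form $\frac12[G(\xi)+G(i\xi)]$ is invariant under multiplication by $i$. It therefore equals $\xi^\dagger H\xi$ for a unique Hermitian $d\times d$ matrix $H$. With the constants
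\begin{equation}\label{const}
\epsilon=\frac{d}{(m-2d)^2},\quad \nu=\frac{2|\Lambda|}{d}\sum_{u\in\Lambda}\|u\|_2^2,\quad \kappa=10m^2\nu\epsilon,
\end{equation}
define
\begin{equation}\label{rhohat}
\begin{split}
\hat\rho&=\nu H+\nu\epsilon\left[\tfrac12\tr G+(d+2)F_0\right]\Id\\
&=\sum_sF(s)R_s.
\end{split}
\end{equation}
The first line is linear in $F$, and the second line defines the Hermitian matrices $R_s$. Let $\Gamma=\sum_s\|R_s\|_1$, where $\|\cdot\|_1$ applied to a matrix is the trace norm. None of these constants depends on $N$.

{\it Theorem 1:} Let $W$ be a Hermitian operator on $(\mathbb{C}^d)^{\otimes n}$, of operator norm at most 1, whose expectation is nonnegative on all product states. Every nondisturbing LHVT satisfies
\begin{equation}\label{main}
\langle S\rangle+K\sum_{l=1}^n\langle T_l\rangle\ge0,
\end{equation}
where $K=d\kappa\Gamma^{n-1}$ and
\begin{equation}\label{S}
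\langle S\rangle=\sum_{s_1,\dots,s_n}\tr\Big(W\bigotimes_{l=1}^nR_{s_l}\Big)\,\langle\Pi_{s_1}\cdots\Pi_{s_n}\rangle.
\end{equation}
In the last factor, $\Pi_{s_l}$ is measured by party $l$.

The proof rests on a statement about a single laboratory. A small value of $\langle T\rangle$ forces $F(u,w)$ to be nearly a function of $u$ plus a function of $w$, and also nearly a function of $u+w$ plus a function of $u-w$. Together these properties make $g$ nearly a quadratic form, and the nonnegativity of probabilities makes that form nearly positive.

{\it Lemma:} Every nondisturbing distribution satisfies
\begin{equation}\label{lemma}
\hat\rho+\kappa\langle T\rangle\Id\ge0.
\end{equation}

{\it Proof:} Write $T=\langle T\rangle$ and $p_\tau(s)=p(\tau,\Pi_s=1)$.

{\it Step 1: Chains.} By nondisturbance, the probabilities $p_\tau(s)$ and $p(\tau,\Pi_{c,k}=1)$ do not depend on the rest of the context, and
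\begin{equation}\label{split}
F(s)=p_0(s)+p_1(s)=p_+(s)+p_-(s).
\end{equation}
In the context that contains $\Pi_{c,k}$ and $\Pi_{c,k+1}$,
\begin{equation}
\begin{split}
&|p(\tau,\Pi_{c,k}=1)-p(\tau,\Pi_{c,k+1}=1)|\\
&\qquad\le p(\tau,\Pi_{c,k}\ne\Pi_{c,k+1}).
\end{split}
\end{equation}
Summing over $k$ gives, for every chain $c=(\tau,s,s')$,
\begin{equation}\label{chain}
|p_\tau(s)-p_\tau(s')|\le T_c.
\end{equation}

{\it Step 2: The parallelogram law.} Let $\|u\|_1+\|w\|_1\le m$, so that all labels below exist. We claim that
\begin{equation}\label{Z}
|F(u,w)+F(0,0)-F(u,0)-F(0,w)|\le T
\end{equation}
and
\begin{equation}\label{X}
\begin{split}
|F(u,w)&+F(u,-w)\\
&-F(u+w,0)-F(u-w,0)|\le T.
\end{split}
\end{equation}
The left side of (\ref{Z}) vanishes if $u=0$ or $w=0$. Otherwise, insert $F=p_0+p_1$ and apply (\ref{chain}) to the four distinct chains
\begin{align*}
\tau=0:&\quad \{(u,w),(u,0)\},\quad \{(0,0),(0,w)\},\\
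\tau=1:&\quad \{(u,w),(0,w)\},\quad \{(0,0),(u,0)\}.
\end{align*}
The left side of (\ref{X}) vanishes if $w=0$. Otherwise, insert $F=p_++p_-$ and use the four distinct chains
\begin{align*}
\tau=+:&\quad \{(u,\pm w),(u\pm w,0)\},\\
\tau=-:&\quad \{(u,\pm w),(u\mp w,0)\}.
\end{align*}
This proves the claim.

Let $\phi(w)=F(0,w)+F(0,-w)-2F_0$. Combining (\ref{X}) with (\ref{Z}) for $w$ and for $-w$ gives
\begin{equation}
|F(u+w,0)+F(u-w,0)-2F(u,0)-\phi(w)|\le3T.
\end{equation}
Averaging this over $u$ and $-u$ gives
\begin{equation}
|g(u+w)+g(u-w)-2g(u)-\phi(w)|\le3T.
\end{equation}
Moreover, (\ref{X}) with $u=0$ reads $|\phi(w)-2g(w)|\le T$. Hence
\begin{equation}\label{D}
D(u,w)=g(u+w)+g(u-w)-2g(u)-2g(w)
\end{equation}
satisfies $|D(u,w)|\le4T$ whenever $\|u\|_1+\|w\|_1\le m$.

{\it Step 3: $g$ is close to $G$.} Put $r(u)=g(u)-G(u)$. Since $G$ obeys the parallelogram law exactly, Eq.~(\ref{D}) also holds with $r$ in place of $g$. The function $r$ is even. By construction it vanishes at $0$, at $e_j$, and at $e_j+e_k$ for $j\ne k$. Consequently $r(2e_j)=D(e_j,e_j)$, and $r(e_j-e_k)=D(e_j,e_k)$ for $j\neq k$. For any unit steps $a,b\in\{\pm e_1,\dots,\pm e_{2d}\}$ we thus have $r(a)=r(b)=0$ and $|r(a-b)|\le4T$.

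For $\|u\|_1\le m-2$, consider the second difference
\begin{equation}
\Delta(u;a,b)=r(u+a+b)-r(u+a)-r(u+b)+r(u).
\end{equation}
Expanding the right side of the next equation shows that
\begin{equation}
\begin{split}
2\Delta(u;a,b)={}&D(u+a,b)+D(u+b,a)\\
&-D(u,a-b)-2r(a-b),
\end{split}
\end{equation}
so $|\Delta(u;a,b)|\le10T$. Now write any $u\in\Lambda$ as a sum $a_1+\dots+a_h$ of $h=\|u\|_1$ unit steps, with partial sums $u^{(j)}=a_1+\dots+a_j$ and $u^{(0)}=0$. Telescoping twice, and using $r(0)=r(a_k)=0$, gives
\begin{equation}
r(u)=\sum_{1\le j<k\le h}\Delta(u^{(j-1)};a_j,a_k).
\end{equation}
Therefore $|r(u)|\le5m^2T$. Since $g(u)\ge-F_0$ by Eq.~(\ref{g}),
\begin{equation}\label{lattice}
G(u)\ge-F_0-5m^2T\qquad\text{for all }u\in\Lambda.
\end{equation}

{\it Step 4: From the lattice to all directions.} Let $\|\xi\|_2=1$ and $t=(m-2d)/\sqrt{2d}$, so that $t^{-2}=2\epsilon$. Round each coordinate $t\xi_j$ independently to one of the adjacent integers, with mean $t\xi_j$. The resulting random vector $u$ lies in $\Lambda$, because $\|u\|_1\le t\sqrt{2d}+2d=m$. Each $u_j$ has variance at most $1/4$, and $G_{jj}+F_0\ge0$. Hence
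\begin{equation}
\begin{split}
\mathbb{E}\,G(u)&=t^2G(\xi)+\sum_j\operatorname{var}(u_j)\,G_{jj}\\
&\le t^2G(\xi)+\tfrac14\tr G+\tfrac d2F_0.
\end{split}
\end{equation}
Comparison with (\ref{lattice}) yields
\begin{equation}
G(\xi)\ge-\epsilon\left[\tfrac12\tr G+(d+2)F_0+10m^2T\right].
\end{equation}
The same bound holds for $G(i\xi)$, and thus for $\xi^\dagger H\xi$. Multiplying by $\nu$ gives (\ref{lemma}). \qedbox

{\it Proof of Theorem 1:} By linearity, it suffices to treat one value of $\lambda$ in Eq.~(\ref{model}). Then $\langle S\rangle=\tr(W\bigotimes_l\hat\rho_l)$, where $\hat\rho_l$ is built from $p_{l,\lambda}$. Let $\hat\rho_l^+$ be the positive part of $\hat\rho_l$. The Lemma gives $\|\hat\rho_l-\hat\rho_l^+\|_1\le d\kappa\langle T_l\rangle$, and $0\le F\le1$ gives $\|\hat\rho_l^+\|_1\le\|\hat\rho_l\|_1\le\Gamma$. Replacing one tensor factor at a time, we obtain
\begin{equation}
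\Big\|\bigotimes_l\hat\rho_l-\bigotimes_l\hat\rho_l^+\Big\|_1\le K\sum_l\langle T_l\rangle.
\end{equation}
Since $\tr(W\bigotimes_l\hat\rho_l^+)\ge0$ and $W$ has norm at most 1, inequality (\ref{main}) follows. \qedbox

We now turn to the quantum predictions. Here ``entangled'' means not fully separable.

{\it Theorem 2:} Every entangled state $\rho$ on $(\mathbb{C}^d)^{\otimes n}$ violates inequality (\ref{main}) for a suitable $W$ and finite $m$ and $N$. Separable states admit a nondisturbing LHVT for all local encodings and measurements.

{\it Proof:} Each party applies the map
\begin{equation}\label{V}
\begin{split}
V\psi&=\sum_{s\in\Lambda^2}(M_s\psi)_0\otimes|s\rangle_1\otimes|s\rangle_2,\\
M_{(u,w)}&=\frac{|0\rangle u^\dagger+|1\rangle w^\dagger}{\sqrt\nu}.
\end{split}
\end{equation}
The set $\Lambda$ is invariant under permutations and sign changes of the $d$ complex coordinates. Hence $\sum_uuu^\dagger=\frac1d\sum_u\|u\|_2^2\,\Id$ and $\sum_sM_s^\dagger M_s=\Id$. Thus $V$ is an isometry, and it can be implemented with a local ancilla.

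For an input state $\sigma$,
\begin{equation}
F(u,w)=(u^\dagger\sigma u+w^\dagger\sigma w)/\nu.
\end{equation}
It follows that $F_0=0$, $G(\xi)=\xi^\dagger\sigma\xi/\nu$, $H=\sigma/\nu$, and $\tr G=2/\nu$, so that $\hat\rho=\sigma+\epsilon\Id$. By linearity, every matrix $X$ satisfies
\begin{equation}\label{E}
\sum_s\tr(M_sXM_s^\dagger)R_s=X+\epsilon\tr(X)\Id=:\mathcal{E}(X).
\end{equation}
Consequently,
\begin{equation}\label{SQ}
\langle S\rangle=\tr[W\mathcal{E}^{\otimes n}(\rho)].
\end{equation}

To evaluate $\langle T\rangle$, take a pure input $\psi$. The result $\tau$ leaves subsystems 1 and 2 in the unnormalized state $\sum_s\alpha_s|s\rangle|s\rangle$, with $\alpha_s=\ell_\tau(s)^\dagger\psi/\sqrt\nu$ and $|\alpha_s|^2=p_\tau(s)$. For a chain $c=(\tau,s,s')$ we have $\alpha_s=\alpha_{s'}$, whatever $\psi$ is. Therefore $p(\tau,\Pi_{c,k}=1)=p_\tau(s)$ for all $k$. For $j$ even and $k$ odd, the probability of $\tau$ together with $\Pi_{c,j}=\Pi_{c,k}=1$ is $p_\tau(s)\cos^2(\theta_j-\theta_k)$. Hence
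\begin{equation}\label{mismatch}
p(\tau,\Pi_{c,j}\ne\Pi_{c,k})=2p_\tau(s)\sin^2(\theta_j-\theta_k),
\end{equation}
and this extends to mixed inputs by linearity.

Let $\Sigma=\sum_cp_\tau(s)$. For each $\tau$, a label belongs to at most $|\Lambda|-1$ chains, with equality for $\tau=0,1$. Also, $\sum_sp_\tau(s)$ summed over the two results of either qubit observable is 1. Thus $(|\Lambda|-1)/2\le\Sigma\le|\Lambda|$, and every input gives
\begin{equation}\label{TQ}
\langle T\rangle=4N\sin^2\!\Big(\frac{\pi}{4N}\Big)\Sigma\le\frac{\pi^2|\Lambda|}{4N}.
\end{equation}

The separable states form a compact convex set. So if $\rho$ is entangled, there is a witness $W$ as in Theorem 1 with $\tr(W\rho)=-\delta<0$ \cite{Horodecki}. The operator $\mathcal{E}^{\otimes n}(\rho)-\rho$ is positive and has trace $(1+d\epsilon)^n-1$. Choose first $m$ and then $N$ such that
\begin{equation}\label{choice}
(1+d\epsilon)^n-1\le\frac\delta2,\qquad N>\frac{n\pi^2K|\Lambda|}{2\delta}.
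\end{equation}
Then $\langle S\rangle\le-\delta/2$ and $K\sum_l\langle T_l\rangle<\delta/2$, so inequality (\ref{main}) is violated.

Conversely, a decomposition of $\rho$ into product states gives a model of the form (\ref{model}). Its response functions are quantum, and hence nondisturbing. \qedbox

It remains to check that this nonlocality arises via local contextuality. Consider first the correlations between the parties. For any input $X$, the reduced state of subsystem 1 or 2 is $\sum_s\tr(M_sXM_s^\dagger)|s\rangle\langle s|$. That of subsystem 0 is $\tr(X)\Id/2$, because $\sum_{u\in\Lambda}u=0$. Take as hidden variable the list $(s_1,\dots,s_n)$, drawn with probability $\langle\Pi_{s_1}\cdots\Pi_{s_n}\rangle$. Let party $l$ answer 1 to a projector $\Pi$ with probability $\langle s_l|\Pi|s_l\rangle$, and answer the qubit observables at random. This local and noncontextual model reproduces \emph{all} correlations that involve one observable per party, including those in $\langle S\rangle$. It does so for every $\rho$.

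Consider next the correlations within a laboratory. In a noncontextual assignment, $\Pi_{c,0}$ and $\Pi_{c,2N-1}$ can differ only if two neighbors in the chain differ. Therefore every NCHVT satisfies
\begin{equation}\label{NC}
\langle T\rangle\ge\sum_cp(\tau,\Pi_{c,0}\ne\Pi_{c,2N-1}).
\end{equation}
In QT, for $N\ge2$, Eq.~(\ref{mismatch}) shows that the right side is $2\cos^2(\pi/4N)\Sigma>1.7\,\Sigma$. The left side is at most $\pi^2\Sigma/8<1.3\,\Sigma$. Since $\Sigma>0$, the local correlations are contextual whichever state the party receives. They concern a single laboratory, so they trivially have a local model. The nonlocality appears only when both kinds of correlations are taken together.

\subsection*{White noise}

For the state (\ref{werner}), take $W=\Id/2-|\psi^-\rangle\langle\psi^-|$. We have $\mathcal{E}^{\otimes2}(\rho_v)=(1+2\epsilon)^2\rho_{v'}$ with $v'=v/(1+2\epsilon)^2$. Equation (\ref{SQ}) then gives $\langle S\rangle=[(1+2\epsilon)^2-3v]/4$. For sufficiently large $N$, inequality (\ref{main}) is therefore violated whenever
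\begin{equation}\label{vis}
v>\frac13\left[1+\frac{4}{(m-4)^2}\right]^2.
\end{equation}
The choice $m=9$ already detects all $v>0.449$. As $m$ grows, the threshold tends to $1/3$. This value is optimal, since $\rho_{1/3}$ is separable.

Inequality (\ref{main}) has finitely many terms and its violation is strict. The violation therefore also survives sufficiently small errors in the encodings and measurements, which need not be trusted.

\subsection*{Local contextuality on one side only}

In Ref.~\cite{Saha}, only Alice measures contexts, while Bob makes one measurement $y$ with result $b$. We can characterize exactly the states that are nonlocal in this setting. Recall that $\rho$ is \emph{steerable} from Bob to Alice \cite{WJD} if there are finitely many measurements $\{E_{b|y}\}$ for which the operators $\sigma_{b|y}=\tr_B[(\Id\otimes E_{b|y})\rho]$ cannot be written as $\sum_\lambda p_\lambda(b|y)\sigma_\lambda$ with $\sigma_\lambda\ge0$.

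{\it Theorem 3:} If only Alice measures contexts, a bipartite state can produce correlations with no nondisturbing LHVT if and only if it is steerable from Bob to Alice.

{\it Proof:} If $\rho$ is not steerable, the normalized states $\sigma_\lambda$ provide quantum response functions for Alice, and these are nondisturbing.

Suppose that $\rho$ is steerable. The families $\sum_\lambda p_\lambda(b|y)\sigma_\lambda$ form a closed convex cone. Separating $\{\sigma_{b|y}\}$ from this cone gives Hermitian operators $W_{b|y}$ with $\sum_{b,y}\tr(W_{b|y}\sigma_{b|y})<0$, such that $W_q=\sum_{b,y}q(b|y)W_{b|y}\ge0$ for every conditional distribution $q$. After rescaling, $W_q\le\Id$ for all $q$. Define
\begin{equation}
\langle S'\rangle=\sum_{s,b,y}\tr(W_{b|y}R_s)\,p(\Pi_s=1,b|y).
\end{equation}
For one value of $\lambda$, with $q$ equal to Bob's response function, $\langle S'\rangle=\tr(W_q\hat\rho)$. By the Lemma, every nondisturbing LHVT satisfies
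\begin{equation}
\langle S'\rangle+d\kappa\langle T\rangle\ge0.
\end{equation}
In QT, Eq.~(\ref{E}) gives $\langle S'\rangle=\sum_{b,y}\tr[W_{b|y}\mathcal{E}(\sigma_{b|y})]$, which is negative for large $m$. With $m$ fixed, Eq.~(\ref{TQ}) gives a violation for large $N$. \qedbox

The correlations in $\langle S'\rangle$ again have a local model, because Alice's projectors $\Pi_s$ are jointly measurable. The state $\rho_v$ is steerable precisely for $v>1/2$ \cite{WJD,ZC,Renner}. This is therefore the exact threshold when only one party measures contexts or broadcasts.

If Bob's device is trusted, his local state can replace his matrix $\hat\rho$ in the proof of Theorem 1. Every entangled bipartite state is then detected with Alice alone broadcasting. For $\rho_v$, this lowers the threshold for broadcast steering with three receivers from $0.4679$ \cite{Boghiu} to $1/3$.

\subsection*{Nonlocality via local contextuality without nondisturbance}

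The inequality of Ref.~\cite{Saha} holds for all \emph{time-ordered} LHVTs, in which the first result of a sequence does not depend on what is measured later. No other restriction is placed on Alice's results. We now show that the substitution argument of Refs.~\cite{Cabello10,Saha} reaches all pure entangled states in this class as well.

Any Bell inequality in which Alice has two-outcome settings can be written as
\begin{equation}\label{bell}
J_0+\sum_j\omega_j\langle O_jP_j\rangle\le L.
\end{equation}
Here the $O_j$ are Alice's observables, possibly repeated, with $O_j^2=\Id$. Each $P_j\in[-1,1]$ is a function of the other parties' results for fixed settings, and $J_0$ collects the terms that do not involve Alice.

Give Alice two ancillary qubits, the second in the state $|0\rangle$, with Pauli operators $x_1,y_1,z_1$ and $x_2,y_2,z_2$. For each $j$, she uses the Peres-Mermin square \cite{Peres,Mermin}
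\begin{equation}
\begin{array}{ccc}
A_j=z_1&B_j=z_2O_j&C_j=z_1z_2O_j\\
x_2&x_1&x_1x_2\\
z_1x_2&x_1z_2O_j&y_1y_2O_j.
\end{array}
\end{equation}
The axes of the first ancilla are rotated differently for each $j$, so that the $A_j$ are distinct. Each row and each column is a context, and the first row is measured in the order $B_j,A_j,C_j$. Let $\langle Q_j\rangle$ be the sum of the mean products of the three rows and the first two columns, minus that of the third column. It is at most 4 in any NCHVT, and it equals 6 for every quantum state \cite{Cabello08}. Finally, let
\begin{equation}
\langle S''\rangle=J_0+\sum_j\omega_j\langle A_jC_jP_j\rangle,
\end{equation}
where $A_j$ and $C_j$ are measured after $B_j$.

{\it Theorem 4:} Every time-ordered LHVT satisfies
\begin{equation}\label{seq}
\langle S''\rangle+\sum_j|\omega_j|\left(\langle Q_j\rangle-6\right)\le L.
\end{equation}
Any state that violates (\ref{bell}) violates (\ref{seq}) by the same amount.

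{\it Proof:} In every run,
\begin{equation}
\omega_jA_jC_jP_j\le\omega_jB_jP_j+|\omega_j|(1-B_jA_jC_j),
\end{equation}
as one sees by considering the two values of $B_jA_jC_j$. Moreover, $1-\langle B_jA_jC_j\rangle\le6-\langle Q_j\rangle$. The $B_j$ are measured first, and $B_j=B_{j'}$ whenever $O_j=O_{j'}$, so their results obey (\ref{bell}). Averaging and summing over $j$ gives (\ref{seq}). In QT, $\langle Q_j\rangle=6$ and $A_jC_j=z_2O_j$ with $z_2=+1$. The left sides of (\ref{seq}) and (\ref{bell}) thus coincide. \qedbox

Every pure entangled state of any number of parties violates a Bell inequality with two-outcome observables \cite{Yu}. So does $\rho_v$ for $v>1/K_G(3)$ \cite{AGT}. Theorem 4 therefore covers all pure entangled states, and it lowers the visibility of Ref.~\cite{Saha} from $0.8787$ to below $0.697$ under the assumptions made there.

The correlations in $\langle S''\rangle$ are local across the cut between Alice and the rest, because each sequence is paired with only one setting of the others. Indeed, $\lambda$ can list the others' results for all their settings, and Alice can draw $(A_j,C_j)$ conditioned on the relevant entry. This is a weaker form of locality than the one established after Theorem 2, since the first results $B_j$ violate (\ref{bell}) by themselves. The same happens in the singlet example of Ref.~\cite{Saha}, where two of Alice's observables and Bob's two observables maximally violate the Clauser-Horne-Shimony-Holt inequality.

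\section{Conclusions}

For nondisturbing LHVTs, nonlocality via local contextuality is equivalent to entanglement when all parties measure contexts, and to steerability when only one of two parties does. For the noisy singlet, the exact thresholds are $1/3$ and $1/2$. For time-ordered LHVTs, the effect occurs for all pure entangled states. This answers the question of Ref.~\cite{Saha} in both classes of models.

In Theorems 1--3, the observables of a context can be measured at spacelike separation, which removes the need to assume their compatibility \cite{Guhne}. Every entangled state is thus broadcast nonlocal against arbitrary no-signaling resources. Compared with Ref.~\cite{SP}, we use three receivers per party instead of two. In return, we assume neither a quantum description of the devices nor ideal statistics.

The construction is far from practical. For fixed $d$ and $n$ its size is polynomial in $1/\delta$, but already for $d=2$ and $m=9$ subsystems 1 and 2 have dimension $|\Lambda|^2=5641^2$. Finding small inequalities that approach the optimal thresholds would be valuable for experiments. Two questions of principle also remain open. Do two receivers per party suffice against no-signaling models? And can time ordering alone, without nondisturbance, reveal the nonlocality of every mixed entangled state?

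\end{document}
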